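# Computing Ordinal Ranks in MSO: Exact Bounds, Spectra, and Indiscernibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula $\varphi(\vec Y,X)$ of monadic second-order logic over the full binary tree assigns to each instance $\vec Y$ the least ordinal rank of a well-founded witness $X$. Niwiński, Parys, and Skrzypczak proved that the supremum of these ranks is below $\omega^2$ or equal to $\omega_1$, and asked whether it is computable. We compute it in exponential time from a parity automaton, which is optimal. We then decide which individual ranks occur, for all countable ordinals and for several formulae at once. The multiplicatively indecomposable ordinals above $\omega$ turn out to be indiscernible for this question. Finally, we prove a relative dichotomy: one rank is either linearly bounded in another, or unbounded in $\omega_1$ while the other stays below a fixed natural number.

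## 1. Introduction

Ordinal ranks measure the depth of well-founded objects. Monadic second-order logic (MSO) over the binary tree can say that a set of nodes is well-founded, but it cannot say that the set has a given infinite rank. Still, a formula can force its witnesses to have large ranks, and one would like to know which ranks it forces.

For an MSO formula $\varphi(\vec Y,X)$, define its *rank function* by
$$f_\varphi(\vec Y)=\min\{\operatorname{rank}(X)\mid X\text{ is well-founded and }\varphi(\vec Y,X)\text{ holds}\}.$$
If there is no witness, the value is a symbol $\infty$ greater than all ordinals. Let $\operatorname{rank}(\varphi)$ be the supremum of the values other than $\infty$.

Niwiński, Parys, and Skrzypczak [NPS26] proved that either $\operatorname{rank}(\varphi)=\omega_1$, or $\operatorname{rank}(\varphi)<\omega\cdot N$ for a computable $N$, and that one can decide which. They left open the computation of $\operatorname{rank}(\varphi)$ itself, even in the special case of the supremum of ranks in a regular set of well-founded trees. Our first result answers both questions.

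**Theorem 1.1.** *The ordinal $\operatorname{rank}(\varphi)$ is computable, and it is decidable whether this supremum is attained. If $\varphi$ is given by a nondeterministic parity automaton with $n$ states, both tasks take exponential time, and a countable $\operatorname{rank}(\varphi)$ has the form $\omega\cdot k+\ell$ with $k,\ell\le 2^{O(n^3\log n)}$. Distinguishing rank $0$ from rank $\omega_1$ is ExpTime-hard, and $k,\ell$ can both be $2^{\Omega(n)}$.*

The supremum gives little information about the set of values of $f_\varphi$, which we call its *spectrum*. In particular, the dichotomy does not say which ordinals between $\omega^2$ and $\omega_1$ occur. To treat all of them we need finite descriptions of countable ordinals.

Call an ordinal *indecomposable* if it has the form $\omega^{\omega^\xi}$. An *expression* is a finite sum of finite products of indecomposables, where the empty product is $1$. Every ordinal is the value of an expression. Given a tuple of expressions, list $\omega$ and the indecomposables occurring in the tuple in increasing order, and replace each by its position in the list. The resulting finite object is the *shape* of the tuple.

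**Theorem 1.2.** *Let $\varphi_1,\dots,\varphi_m$ be MSO formulae with common parameters $\vec Y$, and let $\alpha_i<\omega_1$ and $\beta_i\le\omega_1$ be given by expressions. Whether some $\vec Y$ satisfies*
$$\alpha_i\le f_{\varphi_i}(\vec Y)<\beta_i\qquad(i=1,\dots,m)$$
*depends only on the formulae and the shape of $(\vec\alpha,\vec\beta)$, and is decidable from these data.*

Thus membership in the spectrum is decidable for ordinals below $\varepsilon_0$ in Cantor normal form. Moreover, the countable indecomposables above $\omega$ are indiscernible. For instance, a spectrum contains $\omega^\omega\cdot2+3$ if and only if it contains $\varepsilon_0\cdot2+3$. One cannot go on to compute the whole spectrum in a closed form: it is undecidable whether it contains an odd natural number (Proposition 11.1).

The third result compares two rank functions $f$ and $g$. Put
$$F(\beta)=\sup\{f(\vec Y)\mid f(\vec Y)\ne\infty,\ g(\vec Y)\le\beta\}.$$

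**Theorem 1.3.**

1. *Either $F(n)=\omega_1$ for some $n\in\mathbb N$, or there is $N\in\mathbb N$ such that $F(\beta)\le\omega\cdot N\cdot(\beta+1)$ for all $\beta<\omega_1$. One can decide which case holds and compute such an $n$ or $N$.*
2. *Let $\beta<\omega_1$ be given by an expression. Then $F(\beta)$ is either $\omega_1$ or the value of an expression in $\omega$ and the indecomposables occurring in $\beta$. It is computable in this form from the formulae and the shape of $\beta$.*

The dichotomy of [NPS26] is the case $g=0$ of the first item. Example 2.2 shows that $F(\beta)=\omega\cdot\beta$ is possible.

All three theorems come from one finite game. Each player has clocks that stand for ordinals, but announces only which digit of a clock decreases. If both players decrease some digit forever, the winner is determined by comparing the ranges and the ages of these digits. The main step, Lemma 6.1, shows that a finite-memory winning strategy can be supplied with actual ordinals in the prescribed ranges.

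### Related work

The closest work is [NPS26]. Besides the dichotomy, it computes the supremum $d$ of a coarser rank, the layered depth, which gives $d\le\operatorname{rank}(\varphi)\le\omega\cdot d$. From that paper we take the way to certify lower bounds against all runs of an automaton: the reach and trunk sides, selectors, the choice of one history per state, the unravelling of a strategy, and positional auxiliary games. That approach in turn builds on [SW16]. We add the clocks, the upper bounds, and the comparison between the digits of the two players.

Using finite memory to replace a numerical bound by an $\omega$-regular condition is an established technique for cost functions [CL10, Boj15]. Games in which both players hold ordinal counters appear in the countdown $\mu$-calculus [KK22]. Our ordinal estimate rests on a theorem of Blass and Gurevich [BG08]. Closure of indecomposables under natural products also underlies Delhommé's bound on tree-automatic ordinals [Del04]. A recent discussion of decidable properties that MSO cannot express is given in [KNPS26].

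## 2. Basic notions

**Trees.** Nodes are words over $\{\mathtt L,\mathtt R\}$, and $\bar d$ is the direction opposite to $d$. A tree over a finite alphabet $A$ labels every node by a letter. The subtree of $t$ at $v$ is $t|_v$. Sets of nodes are identified with trees over $\{0,1\}$.

**Ranks.** A set $x$ is *well-founded* if it meets each branch in finitely many nodes. Its *rank* is the least ordinal $\eta$ admitting a map $x\to\eta$ that strictly decreases from a node to its proper descendants. We use three standard facts.

- Passing to a subtree does not increase the rank.
- If $v\in x$, then $\operatorname{rank}(x|_v)=\max_d\operatorname{rank}(x|_{vd})+1$.
- Suppose every node of $x$ lies at or below a node of an antichain $U$, and $x|_u$ is well-founded for all $u\in U$. Then $x$ is well-founded, of rank $\sup_{u\in U}\operatorname{rank}(x|_u)$.

**Automata.** We use nondeterministic parity tree automata over $A\times\{0,1\}$, reading pairs $(t,x)$. A transition $\delta=(q,(a,i),q_{\mathtt L},q_{\mathtt R})$ is said to be *from $q$* and *over $a$*. It is *marked* if $i=1$. A sequence of states is *accepting* if the greatest priority seen infinitely often is even.

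An automaton $\mathcal A$ defines the rank function
$$f_{\mathcal A}(t)=\min\{\operatorname{rank}(x)\mid x\text{ is well-founded and }\mathcal A\text{ accepts }(t,x)\}.$$
By Rabin's theorem [Rab69], automata and formulae effectively define the same rank functions.

If $f$ is a rank function, so are $f^0(t)=f(t|_{\mathtt L})$ and $f^+(t)=f(t|_{\mathtt L})+1$, where $\infty+1=\infty$. For the latter, add the root to the witness.

**Games.** In a game with a finite arena and an $\omega$-regular winning condition, one player has a finite-memory winning strategy. The winner and the strategy are computable [BL69]. Parity games on arbitrary arenas are determined, and each player has one positional strategy that wins from that player's whole winning region [EJ91].

**Ordinals.** If $\mu$ is indecomposable, the ordinals below $\mu$ are closed under the natural (Hessenberg) product $\otimes$. If moreover $\mu>\omega$, then $\omega\cdot\mu=\mu$. Both $\omega$ and $\omega_1$ are indecomposable.

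Applying Cantor normal form to an ordinal and then to its exponents gives its unique *normal expression*. In it, the summands are non-increasing, and so are the factors of each summand. Being normal is a property of the shape.

Limit ordinals are nonzero. We write $\lfloor\gamma\rfloor$ for the greatest ordinal $\le\gamma$ that is zero or a limit.

**Theorem 2.1 ([BG08]).** *Let $\succ$ be a transitive relation on a set $Z$, and let $w_i\colon Z\to\kappa_i$ for $i=1,\dots,n$ be maps into ordinals. Suppose that $z\succ z'$ implies $w_i(z)>w_i(z')$ for some $i$. Then there is no infinite sequence $z_0\succ z_1\succ\cdots$, and the height $h(z)=\sup\{h(z')+1\mid z\succ z'\}$ of every $z$ is smaller than $\kappa_1\otimes\dots\otimes\kappa_n$.*

**Example 2.2.** Say that a well-founded set $V$ *covers* $Y$ if every node of $Y$ has a nearest node of $V$ at or above it, and each $v\in V$ is this nearest node for only finitely many nodes of $Y$. Then $\operatorname{rank}(Y)\le\omega\cdot\operatorname{rank}(V)$.

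Indeed, let $v\in V$ have $\operatorname{rank}(V|_v)=\xi+1$. By induction, the part of $Y$ at or below the lower nodes of $V$ has rank at most $\omega\cdot\xi$. The remaining nodes of $Y|_v$ add a finite number, so $\operatorname{rank}(Y|_v)<\omega\cdot(\xi+1)$.

Equality occurs for every countable value of $\operatorname{rank}(V)$. Start with the empty pair. At a successor step, begin at each node $\mathtt R^i\mathtt L$ a path of $i+1$ nodes of $Y$, put its first node in $V$, and attach the previous pair below the path. At a limit step, place the earlier pairs along an antichain.

Hence the rank functions $f=\operatorname{rank}(Y)$ and $g=\operatorname{rank}(V)$, restricted to covering pairs, have $F(\beta)=\omega\cdot\beta$.

## 3. Problem formulation

Fix *lower automata* $\mathcal A_1,\dots,\mathcal A_m$ and *upper automata* $\mathcal B_1,\dots,\mathcal B_p$ over the same alphabet, with rank functions $f_i$ and $g_j$. Fix expressions with values $1\le\alpha_i\le\omega_1$ and $\beta_j\le\omega_1$. We study the property
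$$\forall\gamma_1<\alpha_1\ \cdots\ \forall\gamma_m<\alpha_m\ \ \exists t.\quad\bigwedge_i f_i(t)>\gamma_i\ \wedge\ \bigwedge_j g_j(t)\le\beta_j.\tag{$\star$}$$
Note that $g_j(t)\le\omega_1$ just says $g_j(t)\ne\infty$.

**Proposition 3.1.** *Property $(\star)$ depends only on the automata and the shape of $(\vec\alpha,\vec\beta)$, and is decidable from these data.*

*Proof of Theorem 1.2 from Proposition 3.1.* The condition $\alpha_i\le f_{\varphi_i}(t|_{\mathtt L})<\beta_i$ is equivalent to $\alpha_i<f_{\varphi_i}^+(t)\le\beta_i$. Use $f^+_{\varphi_i}$ as a lower function with expression $\alpha_i+1$, and as an upper function with expression $\beta_i$. Then $(\star)$ is equivalent to its instance $\gamma_i=\alpha_i$, which is the required statement. ∎

Call an expression *tidy* if every nonempty product starts with $\omega$ and the empty products come last. We assume that every $\alpha_i$ is tidy. The identities $\omega\cdot\mu=\mu$ for indecomposable $\mu>\omega$, and $1+\pi=\pi$ for infinite $\pi$, achieve this by a transformation of the shape.

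## 4. The clock game

**Clocks.** An expression $\pi_1+\dots+\pi_s$ divides the ordinals below its value into $s$ *blocks*. If $\pi_b=\mu_1\cdots\mu_k$, the ordinals in block $b$ are uniquely written as
$$\pi_1+\dots+\pi_{b-1}+\mu_1\cdots\mu_{k-1}\cdot\xi_k+\dots+\mu_1\cdot\xi_2+\xi_1,\qquad\xi_j<\mu_j.$$
We call $\xi_j$ the $j$-th *digit*, and $\mu_j$ its *type*. The ordinals are ordered lexicographically by $(b,\xi_k,\dots,\xi_1)$. The following *operations* are available in block $b$.

- $\mathsf{keep}$ stays in block $b$. All digits are *inherited*.
- $\mathsf{dec}_j$, for $1\le j\le k$, stays in block $b$. Digits above $j$ are inherited, digit $j$ is *lowered*, and digits below $j$ are *fresh*.
- $\mathsf{jump}_{b'}$, for $b'<b$, moves to block $b'$. All its digits are fresh.

All operations except $\mathsf{keep}$ are *decreasing*. In a tidy expression, the *major* operations are $\mathsf{dec}_j$ for $j\ge2$ and the jumps to infinite blocks.

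A pair $(\gamma,\gamma')$ *obeys* an operation if the blocks are as prescribed, inherited digits do not increase, and the lowered digit, if any, strictly decreases.

**Fact 4.1.**

1. *If $(\gamma,\gamma')$ obeys an operation, then $\gamma'\le\gamma$. If the operation is decreasing, then $\gamma'<\gamma$. If it is major, then $\gamma'+\omega\le\gamma$.*
2. *If $\gamma'<\gamma$, then $(\gamma,\gamma')$ obeys a decreasing operation. If the expression is tidy and $\gamma$ is a limit, this operation is major.*

*Proof.* The first two assertions follow from the lexicographic order. After a major operation, adding a natural number to $\gamma'$ changes only its first digit, so the result stays below $\gamma$.

For the second item, take the operation given by the most significant difference between $\gamma$ and $\gamma'$. If it is not major, it is $\mathsf{dec}_1$ or a jump between two of the final one-element blocks. Then $\gamma=\gamma'+k$ with $0<k<\omega$, so $\gamma$ is not a limit. ∎

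**Positions.** Let $Q$ and $\Delta$ be the disjoint unions of the states and of the transitions of the lower automata. A *side* is one of the symbols $\mathsf{reach}$ and $\mathsf{trunk}$. A position of the game $\mathcal G$ consists of:

- a set of *tokens* $(q,s)$, where $q\in Q$ and $s$ is a side, each carrying a block of $\alpha_i$ if $q$ is a state of $\mathcal A_i$;
- for every $j$, a state of $\mathcal B_j$ and a block of $\beta_j+1$.

Initially each $\mathcal B_j$ is in its initial state and in the last block, whose only element is $\beta_j$. There is one token $(q,\mathsf{reach})$ for the initial state $q$ of each $\mathcal A_i$. Player $\forall$ opens the game by choosing the blocks of these tokens.

**Rounds.** A round has four steps.

1. Player $\exists$ chooses a letter $a$. For each $j$ she chooses a transition of $\mathcal B_j$ over $a$ from its current state, and an operation in its current block. The operation must be $\mathsf{keep}$ if the transition is unmarked, and decreasing if it is marked. If she cannot move, she loses.
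2. Player $\exists$ chooses a *selector*. It gives a direction $\operatorname{dir}(\delta,s)$ for each $\delta\in\Delta$ over $a$ and each side $s$, and declares some of these transitions *flagged*.
3. Player $\forall$ chooses a direction $d$. Each $\mathcal B_j$ moves to the state that its transition sends in direction $d$.
4. Player $\forall$ chooses the new set of tokens, possibly empty, and one *link* for each new token.

A link to $(q',s')$ consists of an old token $(q,s)$, a transition $\delta$ from $q$ over $a$ with $q_d=q'$, and an operation in the block of the old token. The operation determines the new block. The link must fit one of the following rows.

| Row | $s$ | Condition | $s'$ | Operation |
|---|---|---|---|---|
| 1 | $\mathsf{reach}$ | $d=\operatorname{dir}(\delta,s)$, $\delta$ unmarked | $\mathsf{reach}$ | $\mathsf{keep}$ |
| 2 | $\mathsf{reach}$ | $d=\operatorname{dir}(\delta,s)$, $\delta$ marked | $\mathsf{trunk}$ | $\mathsf{keep}$ |
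| 3 | $\mathsf{reach}$ | $d=\operatorname{dir}(\delta,s)$, $\delta$ marked | $\mathsf{reach}$ | any decreasing |
| 4 | $\mathsf{trunk}$ | $d=\operatorname{dir}(\delta,s)$ | $\mathsf{trunk}$ | $\mathsf{keep}$ |
| 5 | $\mathsf{trunk}$ | $d\ne\operatorname{dir}(\delta,s)$, $\delta$ flagged | $\mathsf{reach}$ | any major |

A round is played *at* the node formed by the directions of the earlier rounds.

**Threads.** A *register* is a token or an upper automaton, together with the index of a digit of its current block. It has the type of that digit. Registers of tokens belong to $\forall$, and the others to $\exists$. The registers of the opening tokens count as fresh. Every later register is either fresh or a *successor*, inherited or lowered, of a unique register of the preceding position.

Following predecessors from a register leads to a fresh one. The step of the play that created it is the *birth* of the register. The *weight* of a register is the pair (type, birth), ordered lexicographically. Thus a smaller type is lighter, and within one type an earlier birth is lighter. Weights are well-ordered, and registers of equal weight have the same owner.

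A *thread* is an infinite sequence of successive registers starting with a fresh one. Its registers share their owner and weight. A thread is *broken* if it is lowered infinitely often.

**Traces.** A *trace* on side $s$ is an infinite sequence of unmarked transitions $\delta_k,\delta_{k+1},\dots$, from states $q_k,q_{k+1},\dots$, such that in every round $n\ge k$:

- $(q_n,s)$ is a token at the beginning of the round;
- $\delta_n$ is over the chosen letter;
- the chosen direction is $\operatorname{dir}(\delta_n,s)$, and $\delta_n$ sends $q_{n+1}$ in that direction.

A trace need not follow the links chosen by $\forall$.

**Winning condition.** If some thread is broken, the owner of the broken threads of least weight loses. Otherwise, $\exists$ wins if and only if both of the following hold.

- **(U)** The sequence of states of each $\mathcal B_j$ is accepting.
- **(L)** Every accepting trace is on side $\mathsf{trunk}$, and its transition $\delta_n$ is flagged in round $n$ for infinitely many $n$.

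**Proposition 4.2.** *Player $\exists$ wins $\mathcal G$ if and only if $(\star)$ holds.*

The two implications are proved in Sections 7 and 9.

*Proof of Proposition 3.1 from Proposition 4.2.* The arena is finite. Threads and traces are sequences over finite sets, and births are compared by their order in the play. So the winning condition is MSO-definable over plays, and hence effectively $\omega$-regular. The game refers to the indecomposables only through their order. It can therefore be built from the automata and the shape, and then solved. ∎

## 5. Intuitions

Player $\exists$ builds a tree $t$ together with witnesses for the upper bounds, and $\forall$ inspects one branch. Her clocks bound the ranks of her witnesses. His clocks record lower bounds that she has yet to justify.

A token $(q,\mathsf{reach})$ with value $\gamma$ stands for the claim that every witness accepted from $q$ has rank greater than $\gamma$. She must lead to a node of the witness, below which rank at least $\gamma$ remains. If $\gamma$ is a limit, the token passes to the trunk side. There she must flag infinitely many side subtrees, and $\forall$ may test any of them against any smaller ordinal.

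The game omits the values of digits, so either player can pretend to decrease a digit forever. If both do, the weights say who would have run out first. A digit of larger type can outlast one of smaller type. Between two digits of the same type, the later one can be chosen with the earlier one known. The next section turns this into a proof.

## 6. From finite memory to ordinals

An *annotation* of a play for a player $P$ gives every register of $P$, in every position, an ordinal below its type. An inherited register must get at most the ordinal of its predecessor, and a lowered register must get strictly less.

Together with the blocks, an annotation gives a *value* to each token or each upper automaton, and consecutive values obey the operations played. A player who has an annotation has no broken thread.

Fix a finite-memory winning strategy $\sigma$ of $P$. The *configuration* at the beginning of a round consists of the position, the memory state, and the preorder of the current registers by weight. We consider only configurations that occur in plays consistent with $\sigma$. There are finitely many, and the next configuration is determined by the current one and the moves of the round.

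Let $K$ be the number of pairs $(c,r)$, where $r$ is a register of $P$ in a configuration $c$. A *valuation* $\nu$ of $c$ gives each register of the opponent an ordinal below its type.

**Lemma 6.1.** *There is an ordinal-valued function $h(c,\nu,r)$ with the following property. If a play consistent with $\sigma$ has configurations $c_0,c_1,\dots$, and $\nu_0,\nu_1,\dots$ is an annotation for the opponent, then the ordinals $h(c_n,\nu_n,r)$ form an annotation for $P$.*

*If no register of the opponent is ever lighter than a register of $P$, then all values of $h$ are smaller than $K$.*

*Proof.* Form a graph on the triples $z=(c,\nu,r)$. There is an edge to $(c',\nu',r')$ for each round consistent with $\sigma$ from $c$ to $c'$ in which $r'$ is a successor of $r$ and the pair $\nu,\nu'$ satisfies the inequalities of an annotation. The edge is *strict* if $r'$ is lowered.

Write $z\succ z'$ if some path from $z$ to $z'$ contains a strict edge. This relation is transitive. We show that it is well-founded and that the height $h(z)$ is smaller than the type of $r$. This suffices, because the height does not increase along edges and decreases along strict ones.

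**Claim 6.2.** *If $(c,\nu,r)\succ(c,\nu',r)$, then $\nu'(s)<\nu(s)$ for some register $s$ of the opponent that is lighter than $r$ in $c$.*

To prove the claim, take a finite play consistent with $\sigma$ that reaches $c$. Extend it by repeating forever the rounds of the given path. The resulting play is consistent with $\sigma$. It has a broken thread of $P$ that is in $r$ at the beginning of each repetition. Since $P$ wins, the opponent has a lighter broken thread.

For all large $k$, let $s_k$ be the register of that thread at the beginning of the $k$-th repetition. Then $s_k$ is lighter than $r$ in $c$. The valuations along the given path show that $\nu'(s_{k+1})\le\nu(s_k)$. The inequality is strict whenever the thread is lowered in the $k$-th repetition. If the claim failed, we would have
$$\nu(s_{k+1})\le\nu'(s_{k+1})\le\nu(s_k)$$
for all large $k$, with infinitely many strict inequalities. This is impossible, and the claim follows.

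Now fix $z_0=(c_0,\nu_0,r_0)$. Let $\mu$ be the type of $r_0$, and let $Z$ be the set of triples reachable from $z_0$. Choose $\kappa$ with $0<\kappa<\mu$ that exceeds

- all types smaller than $\mu$ that occur in the game, and
- all ordinals that $\nu_0$ gives to registers of type $\mu$.

This is possible because these are finitely many ordinals below the limit $\mu$.

Let $(c,\nu,r)\in Z$, and let $s$ be a register of the opponent lighter than $r$. Then $\nu(s)<\kappa$. This is clear if the type of $s$ is smaller than $\mu$. Otherwise $s$ has type $\mu$ and was born before $r$, which has the same birth as $r_0$. So $s$ descends from a register of $c_0$, and its ordinal has not increased since then.

For each of the finitely many possible registers $s$ of the opponent, define $w_s\colon Z\to\kappa$ as follows. Put $w_s(c,\nu,r)=\nu(s)$ if $s$ is present and lighter than $r$, and $w_s(c,\nu,r)=0$ otherwise. Also number the pairs $(c,r)$ from $0$ to $K-1$. Let $w(z)$ be the number of the pair in $z$, and let $w'(z)=K-1-w(z)$.

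Suppose $z\succ z'$ in $Z$. If their pairs differ, then $w$ or $w'$ decreases. If the pairs coincide, then some $w_s$ decreases by Claim 6.2. Theorem 2.1 gives well-foundedness on $Z$ and
$$h(z_0)<K\otimes K\otimes\kappa\otimes\dots\otimes\kappa<\mu.$$

Under the additional hypothesis, Claim 6.2 shows that no pair $(c,r)$ repeats in a $\succ$-chain. Hence $h<K$. ∎

## 7. Soundness

**Lemma 7.1.** *If $\exists$ wins $\mathcal G$, then $(\star)$ holds.*

*Proof.* Fix a finite-memory winning strategy of $\exists$ and ordinals $\gamma_i<\alpha_i$. These ordinals are countable. Enumerate the ordinals $\le\max_i\gamma_i$ as $\zeta_0=0,\zeta_1,\dots$, allowing repetitions. For a limit $\lambda\le\max_i\gamma_i$, put
$$\lambda[n]=\max\{\zeta_k\mid k\le n,\ \zeta_k<\lambda\}.$$
This is monotone in $\lambda$ and in $n$. Each $\xi<\lambda$ satisfies $\xi\le\lambda[n]$ for all large $n$.

**The tree.** For every node $v$ we build a finite play that leads to $v$ and is consistent with the strategy. We also give values to its tokens, in such a way that trunk tokens have limit values. Player $\forall$ opens with the blocks of the $\gamma_i$, and these ordinals are the initial values.

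At $v$, the strategy supplies a letter $t(v)$, transitions and operations for the upper automata, and a selector. We continue the play in both directions $d$. A token with value $\gamma$, together with a transition satisfying the condition of a row, gives a *candidate value* to the target token:

- in rows 1 and 4, the candidate is $\gamma$;
- in row 2, it is $\gamma$, provided that $\gamma$ is a limit;
- in row 3, it is $\gamma-1$, provided that $\gamma$ is a successor;
- in row 5, it is $\gamma[\,|v|\,]$.

Player $\forall$ keeps every token that has a candidate and gives it its greatest candidate. He chooses a link that produces this candidate, with an operation obeyed by the two values. Fact 4.1 provides an operation of the kind required by the row.

This defines $t$, sets $x_j$, and runs of $\mathcal B_j$ on $(t,x_j)$. Along every branch, the values give an annotation for $\forall$. Lemma 6.1 then gives an annotation for $\exists$, whose ordinals at $v$ depend only on $v$. No thread is broken, so every branch satisfies (U) and (L).

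**Upper bounds.** By (U), the runs are accepting. Let $e_j(v)$ be the value of $\mathcal B_j$ at the beginning of the round at $v$. Then $e_j(\varepsilon)=\beta_j$ and $e_j(vd)\le e_j(v)$, with strict inequality when $v\in x_j$. Hence $v\mapsto\max_d e_j(vd)$ is a strictly decreasing map from $x_j$ to $\beta_j$. So $x_j$ is well-founded and $g_j(t)\le\beta_j$.

**Lower bounds.** Let $\rho$ be an accepting run of $\mathcal A_i$ on $(t,x)$, where $x$ is well-founded. We prove two statements by induction on $\xi$, for all nodes $v$.

- $T(\xi)$: if $(\rho(v),\mathsf{trunk})$ is a token at $v$ with value at least $\xi$, then $\operatorname{rank}(x|_v)\ge\xi$.
- $R(\xi)$: if $(\rho(v),\mathsf{reach})$ is a token at $v$ with value at least $\xi$, then $\operatorname{rank}(x|_v)>\xi$.

For $T(\xi)$, let $\xi'<\xi$. Starting at $v$, follow the trunk directions of the transitions of $\rho$. By row 4, the corresponding tokens exist and their values do not decrease. Only finitely many of these transitions are marked, so a suffix is an accepting trace. By (L), infinitely many of them are flagged.

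At a sufficiently deep flagged transition, row 5 gives the other child $u$ a token $(\rho(u),\mathsf{reach})$ with value at least $\xi'$. By $R(\xi')$ we get $\operatorname{rank}(x|_v)\ge\operatorname{rank}(x|_u)>\xi'$. Since $\xi'<\xi$ was arbitrary, $T(\xi)$ follows.

For $R(\xi)$, follow the reach directions from $v$. While the transitions are unmarked, the tokens exist and their values do not decrease, by row 1. By (L), this cannot go on forever. So we arrive at a node $w\in x$ whose token has a value $\gamma\ge\xi$. Let $u$ be the child of $w$ in the selected direction. We check that $\operatorname{rank}(x|_u)\ge\xi$.

- If $\gamma=0$, there is nothing to prove.
- If $\gamma$ is a limit, use row 2 and $T(\xi)$.
- If $\gamma$ is a successor, row 3 gives a reach token at $u$ with value at least $\gamma-1$. Apply $R(\xi')$ for every $\xi'<\xi$.

Thus $\operatorname{rank}(x|_v)\ge\operatorname{rank}(x|_w)>\xi$.

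Finally, $R(\gamma_i)$ at the root gives $\operatorname{rank}(x)>\gamma_i$. Therefore $f_i(t)>\gamma_i$. ∎

## 8. Auxiliary games

For the converse we must extract selectors from a given tree $t$. For $q\in Q$, let $\operatorname{val}(v,q)$ be the least rank of a well-founded $x$ such that $(t|_v,x)$ is accepted from $q$, or $\infty$ if there is none.

A transition *at* $(v,q)$ is a transition from $q$ over $t(v)$. A *direction map* assigns a direction to each pair $(v,\delta)$ with $\delta$ over $t(v)$. A *path* of this map is an infinite sequence of consecutive steps $(v,q)\to(vd,q_d)$. Each step uses an unmarked transition $\delta$ at $(v,q)$ and the direction $d$ assigned to $(v,\delta)$.

**Lemma 8.1.** *For every ordinal $\gamma$ there is a direction map $\sigma_\gamma$ such that, whenever $\operatorname{val}(v,q)>\gamma$:*

1. *for each $\delta$ at $(v,q)$ and $d=\sigma_\gamma(v,\delta)$ we have $\operatorname{val}(vd,q_d)\ge\gamma$, strictly if $\delta$ is unmarked;*
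2. *no path of $\sigma_\gamma$ from $(v,q)$ is accepting.*

*Proof.* Consider the following parity game. At $(v,q)$, Automaton chooses a transition, and loses if there is none. Pathfinder then chooses a direction $d$. If the transition is unmarked, the play moves to $(vd,q_d)$. Otherwise it ends, and Pathfinder wins exactly when $\operatorname{val}(vd,q_d)\ge\gamma$. Automaton wins an infinite play if it is accepting.

If $\operatorname{val}(v,q)\le\gamma$, Automaton wins by following an accepting run on an optimal witness.

Conversely, unfold a winning strategy of Automaton down to the first marked transition on each branch. Below these transitions, attach accepting runs on witnesses of rank less than $\gamma$. The result is an accepting run on a well-founded set of rank at most $\gamma$.

So Pathfinder's winning region consists of the pairs with $\operatorname{val}(v,q)>\gamma$. Take a positional strategy that wins on all of it, and extend it arbitrarily elsewhere. ∎

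Given an ordinal $\theta$, call a step from $(v,q)$ with transition $\delta$ and direction $d$ *rich* if $\operatorname{val}(v\bar d,q_{\bar d})>\theta$.

**Lemma 8.2.** *For every limit $\lambda$ and every $\theta<\lambda$ there is a direction map $\tau_{\lambda,\theta}$ such that, whenever $\operatorname{val}(v,q)\ge\lambda$:*

1. *for each $\delta$ at $(v,q)$ and $d=\tau_{\lambda,\theta}(v,\delta)$ we have $\operatorname{val}(vd,q_d)\ge\lambda$;*
2. *every accepting path of $\tau_{\lambda,\theta}$ from $(v,q)$ has infinitely many rich steps.*

*Proof.* Let $W=\{(v,q)\mid\operatorname{val}(v,q)\ge\lambda\}$. Every transition at a pair in $W$ leads to $W$ in some direction. Otherwise $\operatorname{val}(v,q)\le\max_d\operatorname{val}(vd,q_d)+1<\lambda$.

Play a game on $W$ in which Automaton chooses transitions and Pathfinder chooses directions that stay in $W$. Pathfinder wins if Automaton is stuck or uses a marked transition. Automaton wins an infinite play if it is accepting and has finitely many rich steps. This is a parity game, so it suffices to show that Automaton wins from no position.

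Suppose Automaton has a positional strategy that wins from some position. Under this strategy, some position $(v,q)$ is reachable from which no rich step is reachable. Otherwise Pathfinder could produce infinitely many rich steps.

Take any play from $(v,q)$ consistent with the strategy. It is infinite, accepting, and unmarked. At each child off its branch, attach an accepting run on a witness of rank at most $\theta$. This shows $\operatorname{val}(v,q)\le\theta<\lambda$, a contradiction. ∎

## 9. Completeness

The maps of Section 8 depend on ordinals, while the value of the token met by a trace may change infinitely often. The next lemma overcomes this when, along each branch, the values eventually come from one finite set.

**Lemma 9.1.** *Let $t$ be a tree. Let $(D_v)$ be a family of finite sets of ordinals, each containing $0$, that is eventually constant along every branch. Then there are selectors $S_v$ with the following property.*

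*Consider an infinite play in which $\exists$ chooses $t(v)$ and $S_v$ at each visited node $v$. Suppose that its tokens can be given ordinal values so that:*

- *(i) the opening token of $\mathcal A_i$ has value less than $f_i(t)$;*
- *(ii) the tokens just before and just after the round at $v$ have values in $D_v$;*
- *(iii) the old and new values of each link satisfy $\gamma'\le\gamma$, with $\gamma'<\gamma$ in row 3 and $\gamma'+\omega\le\gamma$ in row 5.*

*Then the play satisfies (L).*

*Proof.* Put
$$\gamma(v,q)=\max\{\gamma\in D_v\mid\gamma<\operatorname{val}(v,q)\},$$
$$\lambda(v,q)=\max\{\lfloor\gamma\rfloor\mid\gamma\in D_v,\ \lfloor\gamma\rfloor\le\operatorname{val}(v,q)\}.$$
The first ordinal may be undefined. For a transition $\delta$ at $(v,q)$, define $S_v$ as follows.

- Its reach direction is given by $\sigma_{\gamma(v,q)}$. It is arbitrary if $\gamma(v,q)$ is undefined.
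- If $\lambda=\lambda(v,q)>0$, let $\theta$ be the greatest element of $D_v$ below $\lambda$. The trunk direction is given by $\tau_{\lambda,\theta}$, and $\delta$ is flagged exactly when this step is rich for $\theta$.
- If $\lambda(v,q)=0$, the trunk direction is arbitrary and $\delta$ is flagged.

We first show that every token $(q,s)$ at $v$, with value $\gamma$, satisfies
$$\operatorname{val}(v,q)>\gamma\ \text{ if }s=\mathsf{reach},\qquad\operatorname{val}(v,q)\ge\lfloor\gamma\rfloor\ \text{ if }s=\mathsf{trunk}.$$
This holds initially by (i). Consider a link from such a token, with new value $\gamma'$.

In rows 1–3 we have $\gamma\le\gamma(v,q)$. Lemma 8.1 gives $\operatorname{val}(vd,q_d)\ge\gamma$, strictly in row 1. Together with (iii), this gives the invariant in each of the three rows.

In rows 4 and 5 we have $\lfloor\gamma\rfloor\le\lambda(v,q)$. In row 4, $\operatorname{val}(vd,q_d)\ge\lambda(v,q)\ge\lfloor\gamma'\rfloor$. In row 5, (iii) gives $\gamma'<\lfloor\gamma\rfloor\le\lambda(v,q)$. So $\lambda(v,q)>0$, and $\gamma'\le\theta$ by (ii). Since $\delta$ is flagged, $\operatorname{val}(vd,q_d)>\theta\ge\gamma'$.

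Now take a trace, and discard a prefix so that $D_v$ is constant along it.

On the reach side, the invariant shows that $\gamma(v,q)$ is defined along the trace. By Lemma 8.1(1) it does not decrease, so it is eventually constant. A suffix of the trace is then a path of a single map $\sigma_\gamma$, and is not accepting.

On the trunk side, $\lambda(v,q)$ is likewise non-decreasing and eventually constant. If its final value is $0$, almost all transitions are flagged. Otherwise a suffix is a path of a single map $\tau_{\lambda,\theta}$. If the trace is accepting, it has infinitely many flags by Lemma 8.2(2). ∎

**Lemma 9.2.** *Suppose that $\forall$ wins $\mathcal G$. Apply Lemma 6.1 to a finite-memory winning strategy, and let $\gamma_i<\alpha_i$ be the values that $h$ gives to the opening tokens. Then no tree $t$ satisfies $f_i(t)>\gamma_i$ for all $i$ and $g_j(t)\le\beta_j$ for all $j$. In particular, $(\star)$ fails.*

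*Proof.* The $\gamma_i$ are well defined because $\exists$ has no registers in the first position.

Suppose that $t$ is such a tree. Choose accepting runs of $\mathcal B_j$ on pairs $(t,x_j)$ with $\operatorname{rank}(x_j)\le\beta_j$. Put $e_j(\varepsilon)=\beta_j$ and
$$e_j(vd)=\begin{cases}e_j(v)&\text{if }v\notin x_j,\\ \operatorname{rank}(x_j|_v)-1&\text{if }v\in x_j.\end{cases}\tag{9.1}$$
Inductively, $\operatorname{rank}(x_j|_v)\le e_j(v)$, so $e_j$ strictly decreases after each node of $x_j$. The ordinal $e_j(vd)$ does not depend on $d$, and $e_j$ is eventually constant along every branch.

Let $\nu_v$ be the valuation formed by the digits of the $e_j(v)$. Let $D_v$ consist of $0$ and all token values that $h$ produces from $\nu_v$ or from $\nu_{v\mathtt L}$, in any configuration with the matching upper blocks. These sets are finite and eventually constant along every branch. Take the selectors $S_v$ of Lemma 9.1.

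At $v$, let $\exists$ play $t(v)$, the transitions of the chosen runs, and $S_v$. For a marked transition of $\mathcal B_j$ she uses a decreasing operation obeyed by $(e_j(v),e_j(v\mathtt L))$.

Against the strategy of $\forall$, this gives an infinite play satisfying (U). The $\nu_v$ annotate it for $\exists$, so $h$ annotates it for $\forall$, and no thread is broken. The token values satisfy (i) and (ii) by construction, and (iii) by Fact 4.1. Hence (L) holds and $\exists$ wins the play, a contradiction. ∎

Lemmas 7.1 and 9.2 prove Proposition 4.2, and with it Proposition 3.1 and Theorem 1.2.

## 10. Relative ranks

We now prove Theorem 1.3. The set $\{t\mid f(t)\ne\infty\}$ is regular, so we may assume that $g=\infty$ outside it. For $1\le\alpha\le\omega_1$, the inequality $F(\beta)\ge\alpha$ is then an instance of $(\star)$.

*Proof of Theorem 1.3(2).* First test whether $F(\beta)\ge\omega_1$. If not, let $\alpha$ be the normal expression of $F(\beta)$. The equation $F(\beta)=\alpha$ says that $F(\beta)\ge\alpha$ holds and $F(\beta)\ge\alpha+1$ fails. So it is decidable and depends only on the shape of $(\alpha,\beta)$.

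Suppose that $\alpha$ contains an indecomposable $\mu\ne\omega$ that does not occur in $\beta$. Number the indecomposables of the shape from $0$, and replace the $k$-th by $\omega^{\omega^{2k}}$. This gives a pair $(\alpha',\beta')$ of the same shape. If $\mu$ has number $k$, replacing it instead by $\omega^{\omega^{2k+1}}$ gives another such pair $(\alpha'',\beta')$.

Then $\alpha'=F(\beta')=\alpha''$, although $\alpha'$ and $\alpha''$ are distinct normal expressions. So no such $\mu$ exists. We find $F(\beta)$ by enumerating the expressions in $\omega$ and the indecomposables of $\beta$, and testing each. ∎

*Proof of Theorem 1.3(1).* Solve the game with lower function $f^0$ and $\alpha=\omega\cdot\omega_1$, and with upper function $g^+$ and $\beta=\omega$.

If $\exists$ wins, then for every $\gamma<\omega_1$ some tree has $f(t)>\gamma$ and $g(t)<\omega$. Since $\omega_1$ is regular, $F(n)=\omega_1$ for some $n$. We find such an $n$ using part (2).

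Suppose that $\forall$ wins, with a finite-memory strategy $\sigma$. Let $N$ be the number of pairs $(c,u)$, where $u$ is a token of a configuration $c$. Call a round *quiet* if the upper transition is unmarked. Consider the chains of consecutive links that start at $u$, over quiet rounds consistent with $\sigma$ from $c$. Let $k(c,u)$ be the supremum of the numbers of decreasing links in these chains.

We claim that $k(c,u)<N$. Otherwise some chain repeats a pair, with a decreasing link in between. Repeating this part forever gives a play consistent with $\sigma$ in which $\exists$ has no broken thread. Along the infinite chain, the most significant digit that is lowered infinitely often gives a broken thread of $\forall$. So $\forall$ loses this play, a contradiction.

Now let $g^+(t)\ne\infty$, and suppose that $f^0(t)\ge\omega\cdot N\cdot(g^+(t)+1)$. Fix an accepting run on an optimal witness for $g^+$. Define $e$ by (9.1), starting from $e(\varepsilon)=g^+(t)$. Apply Lemma 9.1 to the sets
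$$D_v=\{0\}\cup\{\omega\cdot(N\cdot\eta+k)\mid\eta\in\{e(v),e(v\mathtt L)\},\ k<N\}.$$

Let $\exists$ play $t$, the fixed run, and the resulting selectors against $\sigma$. Her operations are forced and always available: a jump at the first marked transition, and $\mathsf{dec}_1$ at the later ones. She uses finitely many marked transitions, so she has no broken thread. Condition (U) holds.

Give a token $u$, at node $v$ and in configuration $c$, the value $\omega\cdot(N\cdot e(v)+k(c,u))$. In a quiet round, $e$ is unchanged, while $k$ does not increase along any link and drops along a decreasing one. In any other round, $e$ drops, and hence so does $N\cdot e+k$. Thus (i)–(iii) hold, and the play satisfies (L). Player $\exists$ wins it whether or not $\forall$ has a broken thread, a contradiction.

Therefore $f(t)<\omega\cdot N\cdot(g(t)+2)\le\omega\cdot 2N\cdot(g(t)+1)$ whenever $g(t)\ne\infty$. ∎

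## 11. Complexity and undecidability

*Proof of Theorem 1.1.* Let $\mathcal A$ have $n$ states and, without loss of generality, $O(n)$ priorities. Write $\operatorname{rank}(\mathcal A)$ for the supremum of the ordinal values of $f_{\mathcal A}$.

Let $\mathcal G_\alpha$ be the game that uses $\mathcal A$ as the lower automaton with expression $\alpha$, and as the upper automaton with $\beta=\omega_1$. By Proposition 4.2, $\exists$ wins $\mathcal G_\alpha$ exactly when $\operatorname{rank}(\mathcal A)\ge\alpha$. We use $\alpha=\omega\cdot\omega$, $\alpha=\omega\cdot\omega_1$, and the nonzero ordinals $\omega\cdot k+\ell$ written as sums of $k+\ell$ terms.

In all these games, every register of $\forall$ is lighter than the register of $\exists$. Indeed, it either has type $\omega$, or is the second digit of $\omega\cdot\omega_1$ and was born at the opening. In particular, $\mathcal G_{\omega\cdot\omega}$ and $\mathcal G_{\omega\cdot\omega_1}$ are the same game. This recovers the gap between $\omega^2$ and $\omega_1$.

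**Size of the games.** An infinite play is won by $\exists$ if and only if it belongs to $L_1$ or does not belong to $L_2$, where:

- $L_1$ says that $\forall$ has a broken thread;
- $L_2$ says that $\exists$ has a broken thread, or (U) fails, or (L) fails.

Both languages have nondeterministic Büchi automata with $O(n^2)$ states that read one round at a time. These automata guess a thread, or a trace and a priority, or an odd priority for the upper run.

A Büchi automaton with $M$ states has an equivalent deterministic parity automaton with $2^{O(M\log M)}$ states and $O(M)$ priorities [Pit07]. Determinise both automata, and combine them by a latest appearance record on their $O(n^2)$ priorities [Tho97]. This gives a deterministic parity automaton for the winning condition, with $2^{O(n^2\log n)}$ states and $O(n^2)$ priorities. Its states suffice as memory.

If $\alpha$ has $b$ blocks, there are at most $2n(b+1)^{2n}$ positions at the beginnings of rounds. Each has at most $4n+1$ registers. So the number $K$ of Section 6 satisfies
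$$K\le(b+1)^{2n}\cdot2^{O(n^2\log n)}.$$

**The coefficients.** If $\forall$ wins $\mathcal G_\alpha$, Lemmas 6.1 and 9.2 show that $\operatorname{rank}(\mathcal A)\le\gamma$ for some $\gamma<\alpha$ whose digits are smaller than $K$.

Let $\operatorname{rank}(\mathcal A)=\omega\cdot k+\ell$. Taking $\alpha=\omega\cdot\omega$, which has one block, gives $k\le2^{O(n^2\log n)}$. Taking $\alpha=\omega\cdot(k+1)$, which has $k+1$ blocks, then gives $\ell\le2^{O(n^3\log n)}$.

**The algorithm.** Solve $\mathcal G_{\omega\cdot\omega}$. If $\exists$ wins, the rank is $\omega_1$. Otherwise solve $\mathcal G_{\omega\cdot k+\ell}$ for all nonzero pairs $(k,\ell)$ within the bounds above. Return the greatest ordinal for which $\exists$ wins, or $0$ if there is none.

There are exponentially many games. Each reduces to a parity game of size exponential in a polynomial of $|\mathcal A|$, with $O(n^2)$ priorities. So the total time is exponential.

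The supremum $\omega_1$ is never attained. A countable supremum $\eta$ is attained exactly when the supremum for $f_{\mathcal A}^+$ is $\eta+1$, which the same algorithm decides.

**Hardness.** Universality of nondeterministic tree automata is ExpTime-hard already over finite trees [Sei90], and hence over infinite trees. Given an automaton $\mathcal C$, consider instances $(t,y)$, where $y$ is a set. Accept a well-founded witness $x$ if $x=y$, or if $x$ is empty and $\mathcal C$ accepts $t$. This relation has an automaton of polynomial size. Its rank is $0$ if $\mathcal C$ is universal, and $\omega_1$ otherwise.

**Large coefficients.** Let $w$ list the $n$-bit numbers in increasing order, least significant bit first, each followed by a separator. Its length $M$ is at least $2^n$. The words that are not prefixes of $w$ are recognised by a nondeterministic automaton with $O(n)$ states. It guesses an error in the first number, a wrong update between positions at distance $n+1$, or a letter beyond the last number and its separator.

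An instance consists of sets $U,V,Y$ and a labelling by letters of $w$. Call it *good* if:

- along every branch, the letters in $U$ spell a prefix of $w$, and so do the letters in $V$;
- $V$ covers $Y$, and no node of $U$ lies at or below a node of $V$.

Instances that are not good are recognised with $O(n)$ states. Accept a well-founded witness $x$ if $x=U\cup Y$, or if $x$ is empty and the instance is not good.

In a good instance, $\operatorname{rank}(Y)\le\omega\cdot M$ by Example 2.2, and $U$ adds at most $M$. Equality holds for a chain of $M$ nodes of $U$ placed above the $M$-th pair of that example, suitably labelled. So this automaton with $O(n)$ states has rank $\omega\cdot M+M$. ∎

Theorem 1.2 decides membership in the spectrum one ordinal at a time. The next result rules out computing a description of the whole spectrum from which one could read off, for example, a Presburger formula for its finite part.

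**Proposition 11.1.** *It is undecidable whether a given rank function takes an odd natural number as a value.*

*Proof.* Equality of the functions computed by two min-plus word automata with weights in $\mathbb N$ is undecidable [Kro94]. Hence so is the existence of a word $w$ with $b(w)<a(w)$, for two such functions $a$ and $b$. Such a word exists exactly when the min-plus function $\min(2a,2b+1)$ takes an odd value.

It remains to turn a min-plus automaton into a rank function with the same finite values. Write a word with end markers along the leftmost branch, padding each symbol to a segment longer than every weight. A witness is a subset of these segments that contains, in each segment, as many nodes as one accepting run pays there. This is MSO-definable, and the rank of a finite chain is its size. ∎

## 12. Conclusions

The supremum of the least witness ranks of an MSO formula is computable, in optimal exponential time from an automaton. The occurrence of any given tuple of countable ranks is decidable, and it does not change when the indecomposables above $\omega$ are moved in an order-preserving way. The dichotomy of [NPS26] is the constant case of a linear comparison between two rank functions.

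Two matters are not settled here. The bounds $2^{\Omega(n)}$ and $2^{O(n^3\log n)}$ on the coefficients differ in the exponent. Also, we do not treat further alternations of quantifiers, such as $\sup_Y\min_X\sup_Z\operatorname{rank}(Z)$. These can describe counters with resets, as in the approach of [CL08] to the Mostowski index problem. With resets a trace may pass infinitely many marked transitions, and the argument of Lemma 9.1 no longer applies.
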